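# A short proof of the double-exponential lower bound for non-clashing teaching of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Chepoi, Mc Inerney and Ratel proved three lower bounds for computing the positive non-clashing teaching dimension of the balls of a graph. One of them is double-exponential in the vertex cover number. We derive all three from a direct reduction from 3-SAT whose teaching map is verified in three short cases. The bounds hold even for split graphs of diameter 3.

## 1. Introduction

Graphs are finite, simple and connected. Write $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. Let $\mathcal B(G)$ be the family of all such balls, regarded as sets. Write $n$ for the number of vertices and $\mathrm{vc}$ for the vertex cover number. A graph is *split* if its vertices can be partitioned into a clique and an independent set.

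A *positive teaching map* for a set family $\mathcal C$ assigns a subset $T(C)\subseteq C$ to each $C\in\mathcal C$. Distinct members $C,C'$ *clash* if
$$T(C)\subseteq C'\quad\text{and}\quad T(C')\subseteq C .$$
Call $T$ a *$k$-map* if no two members clash and $|T(C)|\le k$ for all $C$. The problem B-NCTD⁺ asks, given $G$ and $k$, whether $\mathcal B(G)$ has a $k$-map.

The Exponential Time Hypothesis (ETH) says that, for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $2^{cn}$ times a polynomial, where $n=N$. We reprove the main theorem of [1] (Theorem 5 in the arXiv version).

**Theorem 1** (Chalopin, Chepoi, Mc Inerney, Ratel). *Unless ETH fails, even on graphs of diameter 3, B-NCTD⁺ has*

- *(a) no algorithm running in time $2^{2^{o(\mathrm{vc})}}n^{O(1)}$;*
- *(b) no kernelization whose output has $2^{o(\mathrm{vc})}$ vertices;*
- *(c) no algorithm running in time $2^{o(n)}$.*

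A separate theorem of [1], which we neither use nor reprove, gives upper bounds matching (a) and (b).

### Previous proofs

The proof in [1] reduces from 3-Partitioned-3-SAT, using the set representation technique of Foucaud et al. [2]. Its graph has sixteen vertex classes and three special vertices. Its teaching map is defined class by class and verified in 49 numbered steps.

Ganian, Khazaliya, Mc Inerney and Rocton [3] gave another reduction, which yields (c) for split graphs with $k=2$. Their graphs contain a clique of linear size, so that reduction does not give (a) or (b). The later hardness results in [4, 5] concern prescribed families of closed neighbourhoods. I know of no proof of (a) or (b) other than the original.

### What is new

The contribution is a short proof of the following unconditional statement.

**Theorem 2.** *Given a 3-CNF formula $\varphi$ with $N\ge2$ variables and $M$ clauses, one can compute in polynomial time an integer $k$ and a split graph $G$ of diameter 3 such that*
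$$|V(G)|=O(N+M),\qquad \mathrm{vc}(G)=O(\log N),$$
*and $\varphi$ is satisfiable if and only if $\mathcal B(G)$ has a $k$-map.*

This gives Theorem 1 even for split graphs, a restriction that appears to be new for (a) and (b).

We keep two ideas from [1, 2]. Incidence is encoded by disjoint neighbourhoods in a set of logarithmic size. The assignment is read from the teaching set of the whole vertex set, part of which is forced by balls that miss a single vertex. The simplification comes from three changes.

1. One cover-free family replaces all the set representation gadgets and the partitioned version of 3-SAT.
2. One dummy element per clause replaces the forcing gadget.
3. The balls that use the satisfying assignment share one formula for their teaching sets. All other balls are handled at once by counting, with no need to examine how they intersect.

Recent preprints report that ETH is false; see the account in [6]. We do not use those claims. Theorem 2 is independent of them, and Section 4 derives (a) and (b) from much weaker hypotheses than ETH.

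## 2. Two elementary lemmas

The first lemma is a variant of the observation that one example per competing concept suffices for teaching [7].

**Lemma 3.** *If at most $k$ members of a finite set family have $k$ or more elements, then the family has a $k$-map.*

*Proof.* Call a member *large* if it has at least $k$ elements. If $C$ is not large, put $T(C)=C$. If $C$ is large, pick one element of $C\setminus C'$ for each large $C'$ that does not contain $C$. Extend these fewer than $k$ elements to a $k$-element set $T(C)\subseteq C$.

We claim that $T(C)\subseteq C'$ implies $C\subseteq C'$. This is clear if $C$ is not large. If $C$ is large, then $C'$ contains the $k$ elements of $T(C)$, so it is large too. The choice of $T(C)$ then gives $C\subseteq C'$. Thus a clash would force $C=C'$. ∎

The second lemma is classical. It obtains a cover-free family from a code, as in Kautz and Singleton [8], using Gilbert's greedy construction [9].

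**Lemma 4.** *Let $t\ge1$ be an integer and let $|X|\le 2^t$. In time $2^{O(t)}$ one can construct a set $Z$ of size $128t$ and subsets $L(x)\subseteq Z$, for $x\in X$, with the following property. For every $x\in X$ and every $S\subseteq X$ with $|S|\le4$,*
$$L(x)\subseteq\bigcup_{u\in S}L(u)\iff x\in S .$$

*Proof.* Consider words of length $4t$ over 32 letters. A given word agrees in $t$ or more positions with at most
$$\binom{4t}{t}32^{3t}\le 16^t\,32^{3t}=2^{-t}\cdot 32^{4t}$$
words. So, as long as fewer than $2^t$ words have been chosen, some word agrees with each of them in fewer than $t$ positions. By exhaustive search, choose in this way a word $w_x$ for each $x\in X$.

Let $Z$ be the set of all pairs (position, letter), and put $L(x)=\{(i,w_x(i)):1\le i\le4t\}$. Then $|L(x)|=4t$, while $|L(x)\cap L(u)|<t$ for $u\ne x$. Hence four other sets cannot cover $L(x)$. ∎

## 3. Proof of Theorem 2

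Regard clauses as sets of one to three literals, and delete repeated clauses. By adding at most a constant number of unused variables, we may assume that $N$ is larger than any fixed constant.

### A hitting set instance

Add the clause $\{v,\bar v\}$ for every variable $v$, unless it is already present. Let $C_1,\dots,C_m$ be the resulting clauses. Then
$$N\le m\le\min\{N+M,\ (2N)^3\}.$$
Give each clause its own new *dummy* element $d_j$, and put $S_j=C_j\cup\{d_j\}$. Let $X$ consist of the $2N$ literals and the $m$ dummies. A *hitting set* is a subset of $X$ that meets every $S_j$.

**Claim.** *The formula $\varphi$ is satisfiable if and only if there is a hitting set of size at most $N$.*

*Proof.* The true literals of a satisfying assignment form such a set. Conversely, the $N$ sets $S_j$ arising from the clauses $\{v,\bar v\}$ are pairwise disjoint. A hitting set $A$ of size at most $N$ therefore consists of exactly one element from each. So $A$ contains no complementary literals, and it meets every other $S_j$ in a literal. Any assignment making the literals of $A$ true satisfies $\varphi$. ∎

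### The graph

Apply Lemma 4 to $X$ with $t=\lceil\log_2|X|\rceil=O(\log N)$. This takes polynomial time. Take new vertices $p,q,y_1,\dots,y_m$, and put
$$K=Z\cup\{p,q\},\qquad Y=\{y_1,\dots,y_m\},\qquad V=K\cup X\cup Y .$$
Define $G$ on $V$ as follows.

- $K$ is a clique and $X\cup Y$ is an independent set.
- The neighbours of $x\in X$ are $p$ and the elements of $L(x)$.
- The neighbours of $y_j$ are $q$ and the elements of $Z\setminus\bigcup_{u\in S_j}L(u)$.

Set $k=m+N$.

The graph is split, and $K$ is a vertex cover of size $O(\log N)$. Since $N$ is large, we have $|K|\le N$. In particular, $|V|\le 3N+2m=O(N+M)$.

Every vertex has a neighbour in the clique $K$. Hence all distances are at most 3, and all distances from a vertex of $K$ are at most 2. Any two vertices of $X$ share the neighbour $p$, and any two vertices of $Y$ share $q$. By Lemma 4, $x\in X$ and $y_j$ have no common neighbour exactly when $x\in S_j$. Therefore:

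> (∗) The pairs at distance 3 are exactly the pairs $\{x,y_j\}$ with $x\in S_j$.

So $G$ has diameter 3. Its balls are $V$, the balls of radius at most 1, and the sets
$$B_2(x)=V\setminus\{y_j:x\in S_j\}\quad(x\in X),\qquad\quad B_2(y_j)=V\setminus S_j\quad(1\le j\le m).$$

### From a $k$-map to a hitting set

Let $T$ be a $k$-map. For every ball $B\ne V$ we have $T(B)\subseteq V$, so $T(V)$ must meet $V\setminus B$.

Taking $B=B_2(d_j)=V\setminus\{y_j\}$ for each $j$ shows that $Y\subseteq T(V)$. Taking $B=B_2(y_j)$ shows that $T(V)$ meets each $S_j$. Thus $T(V)\cap X$ is a hitting set of size at most $k-m=N$.

### From a hitting set to a $k$-map

Let $A$ be a hitting set with $|A|\le N$. Partition the balls into
$$\mathcal U=\{V\}\cup\{B_2(x):x\in X\}\qquad\text{and}\qquad\mathcal R=\mathcal B(G)\setminus\mathcal U .$$

**Pairs within $\mathcal U$.** For $B\in\mathcal U$, put
$$T(B)=A\cup(B\cap Y).$$
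Every ball in $\mathcal U$ contains $V\setminus Y$, so $T(B)\subseteq B$. Also $|T(B)|\le N+m=k$. If $B,B'\in\mathcal U$ clashed, then $B\cap Y=B'\cap Y$, and hence $B=B'$. So no such pair clashes.

**Pairs within $\mathcal R$.** A ball of radius 0, or of radius 1 with centre outside $K$, has at most $|K|+1\le N+1<k$ vertices. Every other member of $\mathcal R$ is one of the balls $B_2(y_j)$ or one of the balls $B_1(c)$ with $c\in K$. There are at most $m+|K|\le k$ of these. By Lemma 3, $\mathcal R$ has a $k$-map. Define $T$ on $\mathcal R$ to be this map.

**Mixed pairs.** Let $B\in\mathcal U$ and $B'\in\mathcal R$. We show that $T(B)\not\subseteq B'$.

If $B'=V\setminus S_j$ for some $j$, this holds because $A$ meets $S_j$. Otherwise $B'$ has radius at most 1. Two of the sets $S_j$ are disjoint, so no $x\in X$ lies in all of them, and therefore $B$ contains some $y_j$. Then $T(B)$ contains both $y_j$ and an element of $A\cap S_j$. By (∗) these two vertices are at distance 3, so they cannot both lie in $B'$.

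Thus $T$ is a $k$-map for $\mathcal B(G)$. Together with the Claim, this proves Theorem 2. ∎

## 4. The lower bounds

The remaining deductions are standard. They use two classical results:

- the Cook–Levin theorem, that 3-SAT is NP-complete;
- the consequence of the Sparsification Lemma [10] that ETH fails if 3-SAT can be solved in time $2^{o(N+M)}|\varphi|^{O(1)}$.

**Corollary 5.** *Consider B-NCTD⁺ on split graphs of diameter 3.*

- *(a) An algorithm with running time $2^{2^{o(\mathrm{vc})}}n^{O(1)}$ would solve 3-SAT in time $2^{N^{o(1)}}|\varphi|^{O(1)}$. Every problem in NP would then be solvable in time $2^{O(\ell^{\varepsilon})}$ on inputs of length $\ell$, for every $\varepsilon>0$.*
- *(b) A polynomial-time algorithm producing an equivalent instance with $2^{o(\mathrm{vc})}$ vertices would imply $\mathrm P=\mathrm{NP}$. The output graph may be arbitrary.*
- *(c) An algorithm with running time $2^{o(n)}$ would solve 3-SAT in time $2^{o(N+M)}|\varphi|^{O(1)}$.*

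*Each conclusion contradicts ETH, so Theorem 1 follows.*

*Proof.* The graph of Theorem 2 satisfies $2^{o(\mathrm{vc})}\le N^{o(1)}$ and $n=O(N+M)$. If the assumed algorithm requires a minimum vertex cover as input, we can find one in polynomial time by branching on uncovered edges to depth $O(\log N)$. Running the assumed algorithm on $(G,k)$ gives the 3-SAT bounds in (a) and (c). The statement about NP follows from the Cook–Levin theorem.

For (b) we use a self-reduction, as in the kernel bound for Edge Clique Cover [11]. Start with a formula of length $\ell$. Apply Theorem 2 and then the assumed algorithm, obtaining an instance $(G',k')$ with $\ell^{o(1)}$ vertices. We may cap $k'$ at $|V(G')|$, so this instance has length $\ell^{o(1)}$.

B-NCTD⁺ is in NP, since an $n$-vertex graph has at most $n^2$ balls and a teaching map can be checked pair by pair. The Cook–Levin theorem therefore converts $(G',k')$ into an equivalent 3-SAT instance of length $\ell^{o(1)}$. Thus every sufficiently long formula can be replaced in polynomial time by a strictly shorter equisatisfiable one. After at most $\ell$ rounds the formula has constant length, so 3-SAT is in P. ∎

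The weaker hypotheses in (a) and (b) are not special to our construction. They could also be extracted from the reduction in [1].
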